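\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aG}{\mathbf{G}}
\newcommand{\aH}{\mathbf{H}}
\newcommand{\aM}{\mathbf{M}}
\newcommand{\aS}{\mathbf{S}}
\newcommand{\aSL}{\mathbf{SL}}
\newcommand{\aSU}{\mathbf{SU}}
\newcommand{\aSp}{\mathbf{Sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\SG}{S_{\aG}}
\newcommand{\res}[1]{\mathop{\mathbf{R}_{#1}}}
\newcommand{\rk}[1]{\mathop{\mbox{\upshape$#1$-rank}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\renewcommand{\thesubsection}{\arabic{section}\Alph{subsection}}
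\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\newcommand{\Case}[2]{\par\medskip\noindent\emph{Case #1. #2}\ }

\begin{document}

\title[Almost-minimal lattices without classification]
{Almost-minimal nonuniform lattices without the classification of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

We give a short, uniform proof of a theorem of V.\,Chernousov, L.\,Lifschitz, and D.\,W.\,Morris \cite{CLM}, which identifies the smallest objects of higher rank among:
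\begin{enumerate}\renewcommand{\theenumi}{\Alph{enumi}}
\item noncompact locally symmetric spaces of finite volume,
\item nonuniform lattices, and
\item isotropic simple algebraic groups over a number field.
\end{enumerate}
The first two versions are consequences of the third, as is recalled in \S\ref{justify}. Our contribution is a proof of the third that does not consider the types of simple groups one at a time.

\subsection{Locally symmetric spaces}\label{geom}

Call a Riemannian manifold a \emph{cusped space of higher rank} if it is complete, noncompact, of finite volume, irreducible, and locally isometric to a symmetric space of noncompact type (with no Euclidean factor) whose rank is at least~$2$.

\begin{thm}[\cite{CLM}]\label{GeomThm}
Every cusped space of higher rank receives a proper, totally geodesic immersion from one that is modeled on the symmetric space of\/ $\SL_3(\R)$, of\/ $\SL_3(\C)$, or of\/ $\SL_2(\R)^m\times\SL_2(\C)^n$ with $m+n\ge2$.
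\end{thm}

\subsection{Lattices in semisimple Lie groups}\label{latt}

\begin{notation}
We write $\mathcal O_K$ for the ring of integers of a number field~$K$. When $L$ is a quadratic extension of~$K$, we write $\tau$ for its nontrivial automorphism over~$K$, and $\varphi$ for the Hermitian form
$$\varphi(x)=\tau(x_1)\,x_1-\tau(x_2)\,x_2-\tau(x_3)\,x_3 \quad\text{on $L^3$.}$$
\end{notation}

\begin{thm}[\cite{CLM}]\label{LattThm}
Let\/ $\Gamma$ be an irreducible, nonuniform lattice in a connected, linear, semisimple Lie group of real rank at least\/~$2$. Then one of the following groups has a finite-index subgroup that embeds in\/~$\Gamma$:
\begin{enumerate}
\item $\SL_3(\Z)$;
\item $\SU_3(\mathcal O_L,\varphi,\tau)$, where $L$ is a real quadratic extension of\/~$\Q$, or a quadratic extension of an imaginary quadratic field;
\item $\SL_2(\mathcal O_K)$, where $K$ has more than one archimedean place.
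\end{enumerate}
\end{thm}

\subsection{Simple algebraic $\Q$-groups}\label{alg}

Restriction of scalars is denoted $\res{K/F}$.

\begin{thm}[\cite{CLM}]\label{QThm}
Every isotropic, almost simple\/ $\Q$-group of real rank at least\/~$2$ has a\/ $\Q$-subgroup that is isogenous to one of:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $\aSL_3$;
\item $\aSU_3(L,\varphi,\tau)$, with $L$ real quadratic;
\item $\res{K/\Q}\aSU_3(L,\varphi,\tau)$, with $K$ imaginary quadratic;
\item $\res{K/\Q}\aSL_2$, where $K$ has more than one archimedean place.
\end{enumerate}
\end{thm}

The main theorem of \cite{CLM} is the extension of this to all number fields, with control of all archimedean places at once. That is the statement we prove (Theorem~\ref{Main}).

\begin{rem}
The difficulty is in groups of relative rank one. The proof in \cite{CLM} runs through the Tits classification. It has separate constructions for each classical family, for $F_4$, for the trialitarian groups, and for two forms of~$E_6$, and it uses the Hasse principle and Galois cohomology. The proof below needs the basic theory of relative root systems, the representations of~$\lsl_2$, Serre's presentation of a semisimple Lie algebra, and weak approximation in a vector space. It rests on one observation: two $\lsl_2$-triples in a suitable relative position generate a quasisplit subalgebra.
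\end{rem}

\begin{rem}
As is noted in \cite{CLM}, G.\,A.\,Margulis \cite[Lem.~2.4.2]{M75} and M.\,S.\,Raghunathan \cite[Lem.~3.2(ii)]{R86} had earlier treated the groups in which a minimal parabolic $\R$-subgroup is defined over~$\Q$. T.\,N.\,Venkataramana \cite{V} points out that the embeddings of $\aSL_2$ and $\aSU_3$ used in \cite{R86} depend on classification, and he proves the centrality of the congruence kernel without them.
\end{rem}

\subsection*{Outline of the paper}
Section~\ref{justify} derives the statements above from Theorem~\ref{Main}. Section~\ref{prelim} states that theorem, reduces it to groups of relative rank one, and collects standard facts about them. The quasisplit subgroups are constructed in \S\ref{triples}, and \S\ref{rankone} shows that one of them has the required local ranks.

\section{Justification of the introduction}\label{justify}

These deductions are routine, and follow \cite[\S2]{CLM}.

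\subsection*{Justification of \S\ref{alg}}
Take $F=\Q$ in Theorem~\ref{Main}.

\subsection*{Justification of \S\ref{latt}}
By the Margulis Arithmeticity Theorem \cite[Thm.~IX.1.16 and Rem.~IX.1.6(iii)]{MargulisBook}, $\Gamma$ is abstractly commensurable with $\aG(\Z)$, for a group $\aG$ as in Theorem~\ref{QThm}. The groups listed in that theorem are simply connected, so one of them maps to~$\aG$ with finite kernel. A suitable torsion-free, finite-index subgroup of its integer points then embeds in~$\Gamma$.

\subsection*{Justification of \S\ref{geom}}
By arithmeticity again, the given space is finitely covered by $\Gamma\backslash\widetilde X$, where $\widetilde X$ is the symmetric space of $\aG(\R)$, and $\Gamma$ has finite index in $\aG(\Z)$. Let $\aH$ be the subgroup given by Theorem~\ref{QThm}. Then $\aH(\R)^\circ$ has a totally geodesic orbit in~$\widetilde X$ \cite[Thm.~7.3]{Mostow}, and $\Gamma\cap\aH(\R)^\circ$ is an irreducible, nonuniform lattice in $\aH(\R)^\circ$. The quotient of the orbit by this lattice maps properly to $\Gamma\backslash\widetilde X$ \cite[Thm.~1.13]{RagBook}.

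\section{Preliminaries}\label{prelim}

From now on, $F$ is a number field, and $\aG$ is a connected, isotropic $F$-group that is almost simple over~$F$. (It need not be absolutely almost simple.) Two semisimple $F$-groups are \emph{isogenous} if their simply connected covers are $F$-isomorphic. For the general theory, see \cite{BT,PR}.

\begin{defn}[{\cite[\S3]{CLM}}]
Let $\SG$ consist of the archimedean places~$v$ with $\rk{F_v}\aG\ge2$. Call a connected $F$-subgroup $\aH$ of~$\aG$ \emph{large} if it is isotropic and almost simple, and $\rk{F_v}\aH\ge2$ for all $v\in\SG$. The group $\aG$ is \emph{minimal} if $\SG\neq\emptyset$ and no proper subgroup is large.
\end{defn}

\begin{thm}[{\cite[Thm.~3.4 and Cor.~3.5]{CLM}}]\label{Main}
If $\SG\neq\emptyset$, then\/ $\aG$ has a large subgroup that is isogenous to one of:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{i} $\aSL_3$;
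\item\label{ii} $\aSU_3(L,\varphi,\tau)$, where $|L:F|=2$, and $L\subset F_v$ for some archimedean place~$v$;
\item\label{iii} $\res{K/F}\aSU_3(L,\varphi,\tau)$, where $|L:K|=|K:F|=2$, and $K\not\subset F_v$ for some archimedean place~$v$;
\item\label{iv} $\res{K/F}\aSL_2$, where either $|K:F|>2$, or $|K:F|=2$ and $K\subset F_v$ for some archimedean place~$v$.
\end{enumerate}
In particular, a minimal group is isogenous to one of these.
\end{thm}

The substance of the theorem is the following proposition, which is proved in \S\ref{rankone}.

\begin{prop}\label{RankOne}
If $\rk F\aG=1$ and $\SG\ne\emptyset$, then\/ $\aG$ has a large subgroup that is isogenous to $\res{K/F}\aSL_2$ or to $\res{K/F}\aSU_3(L,\varphi,\tau)$, for some finite extension $K$ of~$F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Main}]
This reduction is essentially the one in \cite[\S3]{CLM}. Recall that the $F_v$-rank of $\res{K/F}\aSL_2$ is the number of places of~$K$ above~$v$.

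If $\rk F\aG\ge2$, then $\aG$ has an $F$-subgroup isogenous to $\aSL_3$ or $\aSp_4$ \cite[Prop.~I.1.6.2]{MargulisBook}. The former is large. In the latter case, let $K=F(\sqrt p)$, where $p$ is a prime number that is not a square in~$F$. Then $\res{K/F}\aSL_2$ lies in $\aSp_4$, because it preserves the alternating form $\tr_{K/F}\circ\det$ on $K^2=F^4$. It has rank~$2$ at every archimedean place, so \eqref{iv} holds.

If $\rk F\aG=1$, let $\aH$ be given by Proposition~\ref{RankOne}. Since $\aH$ has rank at least~$2$ at some archimedean place, we obtain \eqref{iv} if it is isogenous to $\res{K/F}\aSL_2$, and \eqref{ii} if it is unitary with $K=F$. Suppose it is unitary with $K\ne F$. It contains a subgroup isogenous to $\res{K/F}\aSL_2$. If that subgroup is large, then \eqref{iv} holds. If not, some $v\in\SG$ has only one place of~$K$ above it. Then $|K:F|=2$ and $K\not\subset F_v$, so $\aH$ is as in~\eqref{iii}.
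\end{proof}

\begin{assump}
For the rest of the paper, $\rk F\aG=1$ and $\SG\neq\emptyset$.
\end{assump}

\begin{notation}
Let
\begin{itemize}
\item $\g$ be the Lie algebra of~$\aG$ (a vector space over~$F$), and $B$ its Killing form,
\item $\aS$ be a maximal $F$-split torus, so the $F$-roots are $\pm\alpha$, and possibly $\pm2\alpha$,
\item $h\in\Lie\aS$ be the element with $d\alpha(h)=2$,
\item $\g_k$ be the $2k$-eigenspace of $\ad h$, so $\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2$,
\item $\h_k=\h\cap\g_k$, for any subalgebra $\h$ that contains~$h$, and
\item $\m=\{\,X\in\g_0\mid B(h,X)=0\,\}$.
\end{itemize}
The form $B$ pairs $\g_k$ nondegenerately with $\g_{-k}$, and $B(h,h)$ is a positive integer.
\end{notation}

The next two lemmas are standard (cf.\ \cite{Seligman}).

\begin{lem}\label{basic}
Let $k\neq0$.
\begin{enumerate}
\item\label{ss} All elements of $\g_0$ are semisimple.
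\item\label{trace} If $X\in\g_0$ normalizes a nonzero subspace $V$ of~$\g_k$, then $\tr(\ad X|_V)=0$ if and only if $X\in\m$.
\item\label{inv} For each nonzero $u\in\g_k$, there is some $u'\in\g_{-k}$ with $[u,u']=h/k$.
\end{enumerate}
\end{lem}

\begin{proof}
The centralizer of $\aS$ is an almost direct product $\aS\aM$, with $\aM$ connected, reductive, and anisotropic. Thus $\Lie\aM$ has no nonzero nilpotent elements, and no connected $F$-subgroup of~$\aM$ has a nontrivial $F$-character \cite[\S8]{BT}. The first fact gives~\eqref{ss}.

For \eqref{trace}, write $X=ah+Y$ with $Y\in\Lie\aM$. The identity component of the stabilizer of $V$ in~$\aM$ acts on~$V$ with determinant~$1$, and its Lie algebra contains~$Y$. So $\tr(\ad Y|_V)=0$, and $\tr(\ad X|_V)=2ka\dim V$. Taking $V$ to be each root space shows that $B(h,\Lie\aM)=0$, so $\Lie\aM=\m$. This proves~\eqref{trace}.

The orthogonal complement of $[u,\g_{-k}]$ in~$\g_0$ is the centralizer of $u$ in~$\g_0$. By \eqref{trace} with $V=Fu$, this centralizer is orthogonal to~$h$. Hence $h\in[u,\g_{-k}]$.
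\end{proof}

\begin{lem}\label{real}
Let $v$ be a real place, and let\/ $\aH\supset\aS$ be a connected, semisimple $F$-subgroup of\/~$\aG$, with Lie algebra~$\h$. Then $\rk{F_v}\aH\ge2$ if and only if $B(X,X)>0$ for some $X\in(\h\cap\m)\otimes F_v$.
\end{lem}

\begin{proof}
The number $B(X,X)$ is the sum of the squares of the eigenvalues of $\ad X$. If $\aS$ lies in a $2$-dimensional $F_v$-split torus of~$\aH$, then $B$ is positive definite on the Lie algebra of that torus, which meets $\m\otimes F_v$ in a line. Otherwise, the reductive group $(\aH\cap\aM)^\circ$ is anisotropic over~$F_v$. Its real points then form a compact group, so the eigenvalues in question are purely imaginary.
\end{proof}

\begin{rem}
This grading, and the decomposition of $\g$ under an $\lsl_2$-triple that is used in \S\ref{rankone}, are the starting point of the work of G.\,B.\,Seligman \cite{Seligman} and B.\,N.\,Allison \cite{Allison} on Lie algebras of relative rank one. They lead to a description of $\g_1$ as a structurable division algebra (see \cite{BDS}), in which $Fe\oplus W$ and $[f,\g_2]$ below are the Hermitian and skew elements. That picture guided the proof, but no result about such algebras is needed.
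\end{rem}

\section{Groups generated by two $\lsl_2$-triples}\label{triples}

\begin{prop}\label{pair}
Let $k\in\{1,2\}$. Suppose $e\in\g_1$, $f\in\g_{-1}$, $u\in\g_k$, and $u'\in\g_{-k}$ satisfy
$$[e,f]=h,\qquad [u,u']=h/k,\qquad [e,u]=[f,u']=0,$$
and let $\h$ be the subalgebra that they generate. Then:
\begin{enumerate}
\item\label{type} $\h$ is the Lie algebra of a quasisplit, almost simple $F$-subgroup\/ $\aH\supset\aS$, which is isogenous to some $\res{K/F}\aSL_2$ if $k=1$, and to some $\res{K/F}\aSU_3(L,\varphi,\tau)$ if $k=2$.
\item\label{dim} The absolute rank of\/ $\aH$ is $\dim\h_1$.
\item\label{recip} If $k=1$, then $\frac12\ad[u,f]$ and $\frac12\ad[e,u']$ are mutually inverse on~$\h_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We find Chevalley generators of $\h\otimes\overline F$ by decomposing $e$ and~$f$ into eigenvectors.

\Step1{Two commuting elements of\/ $\h_0$.}
If $k=1$, let $x=u$ and $x'=u'$. If $k=2$, let $x=[u,f]$ and $x'=[e,u']$; the Jacobi identity then gives
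\begin{gather*}
[e,x]=-4u,\qquad [f,x']=4u',\qquad [u,x']=-e,\qquad [u',x]=f,\\
[x,x']=[u,[f,x']]-[f,[u,x']]=2h-h=h .
\end{gather*}
In both cases, $[x,x']=h$, and $\h$ is generated by $e,f,x,x'$. Put
$$\kappa=k(k+1),\qquad A=[x,f]/\kappa,\qquad A'=[e,x']/\kappa .$$
Then
\begin{equation}\label{rel}
[A,e]=x,\qquad [A',x]=e,\qquad [A',f]=-x',\qquad [A,x']=-f .
\end{equation}
Indeed, these follow from the identities
\begin{align*}
\kappa[A,e]&=2x+[[x,e],f], & \kappa[A',x]&=2e+[[e,x],x'],\\
\kappa[A',f]&=-2x'+[e,[x',f]], & \kappa[A,x']&=-2f+[x,[f,x']],
\end{align*}
whose last terms vanish if $k=1$, and are $4x$, $4e$, $-4x'$, $-4f$ if $k=2$. From \eqref{rel}, we get
$$\kappa[A,A']=[A,[e,x']]=[x,x']-[e,f]=0 .$$
Furthermore,
\begin{equation}\label{kill}
\text{$A$ commutes with $[e,x]$ and $[f,x']$.}
\end{equation}
For $k=1$ these two elements are~$0$. For $k=2$, we have $[x,u]=[f,u']=0$, so $\kappa[A,u]=[x,[f,u]]=-[x,x]=0$ and $\kappa[A,u']=[[x,u'],f]=-[f,f]=0$.

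\Step2{Eigenvectors.}
By Lemma~\ref{basic}\eqref{ss}, $\ad A$ and $\ad A'$ are simultaneously diagonalizable over~$\overline F$. Call a pair of simultaneous eigenvalues a \emph{weight}. By \eqref{rel}, the product $\ad A\ad A'$ fixes $e$ and~$f$. So we can write
$$e=\sum e_\lambda,\qquad f=\sum f_\lambda,\qquad x=\sum\lambda e_\lambda,\qquad x'=\sum\lambda^{-1}f_\lambda ,$$
where $\lambda$ runs over $\overline F{}^{\,*}$, and $e_\lambda$ and $f_\lambda$ have the weights $(\lambda,\lambda^{-1})$ and $(-\lambda,-\lambda^{-1})$. These vectors generate $\h\otimes\overline F$. We claim that
\begin{equation}\label{commute}
[e_\lambda,f_\mu]=0\ \text{ if $\mu\neq\lambda$,}\qquad
[e_\lambda,e_\mu]=[f_\lambda,f_\mu]=0\ \text{ if $\mu\ne-\lambda$.}
\end{equation}

Both $h=\sum[e_\lambda,f_\mu]$ and $\kappa A=\sum\lambda[e_\lambda,f_\mu]$ have weight $(0,0)$. For $\mu\ne\lambda$, the weight $(\lambda-\mu,\lambda^{-1}-\mu^{-1})$ of $[e_\lambda,f_\mu]$ is nonzero, and determines $\lambda-\mu$ and $\lambda\mu$. So the only terms of this weight are those indexed by $(\lambda,\mu)$ and $(-\mu,-\lambda)$. If $\mu=-\lambda$, there is just one such term, which must be~$0$. Otherwise, we have
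$$[e_\lambda,f_\mu]+[e_{-\mu},f_{-\lambda}]=0
\quad\text{and}\quad
\lambda[e_\lambda,f_\mu]-\mu[e_{-\mu},f_{-\lambda}]=0,$$
so again $[e_\lambda,f_\mu]=0$.

Similarly, for $\mu\neq\pm\lambda$, the weight $(\lambda+\mu,\lambda^{-1}+\mu^{-1})$ determines the set $\{\lambda,\mu\}$. The component of $[e,x]$ with this weight is therefore $(\mu-\lambda)[e_\lambda,e_\mu]$, and it vanishes by~\eqref{kill}. The same argument with $[f,x']$ gives $[f_\lambda,f_\mu]=0$. This proves~\eqref{commute}.

\Step3{Chevalley generators.}
Let $h_\lambda=[e_\lambda,f_\lambda]$. By \eqref{commute}, we have $h=\sum h_\lambda$ and $\kappa A=\sum\lambda h_\lambda$, and $h_\mu$ commutes with $e_\lambda$ and~$f_\lambda$ unless $\mu=\pm\lambda$. Applying $\ad h$ and $\ad A$ to~$e_\lambda$ therefore yields
$$[h_\lambda+h_{-\lambda},e_\lambda]=2e_\lambda,\qquad [h_\lambda-h_{-\lambda},e_\lambda]=\kappa e_\lambda .$$
Since $k$ is $1$ or~$2$, this can be rewritten as
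$$[h_\lambda/k,\,e_\lambda]=2e_\lambda,\qquad [h_{-\lambda}/k,\,e_\lambda]=(1-k)\,e_\lambda .$$
The same holds for $f_\lambda$, with the opposite signs. In particular, the $h_\lambda$ commute with each other, the set $\Lambda=\{\,\lambda\mid e_\lambda\ne0\,\}$ is equal to $\{\,\lambda\mid f_\lambda\neq0\,\}$, and $\Lambda=-\Lambda$ if $k=2$.

Thus, the triples $(e_\lambda,\,h_\lambda/k,\,f_\lambda/k)$, for $\lambda\in\Lambda$, satisfy the Chevalley relations of type $A_k\times\cdots\times A_k$. (When $k=2$, the vertex $\lambda$ is joined to~$-\lambda$.) The Serre relations follow, by the representation theory of $\lsl_2$, because $\g$ is finite dimensional. As none of the generators is~$0$, Serre's Theorem \cite[\S18.3]{Humphreys} shows that $\h\otimes\overline F$ is a product of copies of $\lsl_{k+1}$, with simple root vectors~$e_\lambda$. Each of these lies in degree~$1$. So they are a basis of $\h_1\otimes\overline F$, and $\h_0$ is a Cartan subalgebra.

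\Step4{Conclusion.}
Being semisimple, $\h$ is the Lie algebra of a connected $F$-subgroup~$\aH$, which contains~$\aS$ because $h\in\h$. Parts \eqref{dim} and \eqref{recip} are clear from the basis $\{e_\lambda\}$. The centralizer of $\aS$ in~$\aH$ is a torus, so $\aH$ is quasisplit. Every almost simple factor of a quasisplit group is isotropic, and $\rk F\aH=1$, so there is only one factor. Hence $\aH$ is isogenous to $\res{K/F}\aH_0$, where $\aH_0$ is quasisplit of type~$A_k$ and has $K$-rank~$1$. This proves~\eqref{type}.
\end{proof}

\begin{cor}\label{large}
The group\/ $\aH$ of Proposition~\ref{pair} is large if either
\begin{enumerate}
\item\label{three} $\dim\h_1\ge3$, or
\item\label{two} $\dim\h_1\geq2$, and there exists $T\in\h\cap\m$, such that $B(T,T)>0$ in~$F_v$ for every real $v\in\SG$.
\end{enumerate}
\end{cor}

\begin{proof}
At a complex place, the rank of $\aH$ is $\dim\h_1$. At a real place, it is the number of orbits of complex conjugation on the simple roots (since $\aH$ is quasisplit), which is at least $\frac12\dim\h_1$. This proves \eqref{three}. For \eqref{two}, use Lemma~\ref{real}.
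\end{proof}

\begin{rem}
The hypotheses of Proposition~\ref{pair} say that $e,u'$ and $f,u$ satisfy the Chevalley relations for the affine Kac--Moody algebra of type $A_1^{(1)}$ or~$A_2^{(2)}$. These are central extensions of the loop algebra of $\lsl_2$ and the twisted loop algebra of~$\lsl_3$ \cite[Chaps.~7--9]{Kac}, which explains why only $\aSL_2$ and $\aSU_3$ occur. If $\g_2=0$, the proposition amounts to the familiar fact that an element of a Jordan division algebra generates a field. For related work on a nilpotent element together with a vector of lowest degree, see \cite{EKV}.
\end{rem}

\section{Groups of relative rank one}\label{rankone}

\begin{notation}
Choose a nonzero $e\in\g_1$, and use Lemma~\ref{basic}\eqref{inv} to choose $f\in\g_{-1}$ with $[e,f]=h$. Let
\begin{itemize}
\item $\s$ be the span of $e,h,f$, and $\z$ the centralizer of~$\s$,
\item $w=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$,
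\item $W=\{\,x\in\g_1\mid [e,x]=0,\ B(x,f)=0\,\}$ and $C=Fe\oplus[f,\g_2]$,
\item $W^-=wW$ and $C^-=wC$, and
\item $T_u=(\ad f)^k u$ and $Q(u)=B(T_u,T_u)$, where either $k=1$ and $u\in W$, or $k=2$ and $u\in\g_2$.
\end{itemize}
\end{notation}

The irreducible $\s$-submodules of $\g$ have dimensions $1$, $3$, and~$5$, with highest weight vectors in $\z$, $Fe\oplus W$, and~$\g_2$, respectively. Thus $\g$ is the orthogonal direct sum of $\z$, $\s$, and the submodules generated by $W$ and~$\g_2$. The representation theory of $\lsl_2$ now gives the following facts.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item\label{fa} We have $\g_1=C\oplus W$ and $\g_{-1}=C^-\oplus W^-$. The annihilator of $C^-$ in~$\g_1$ (under~$B$) is~$W$, and the annihilator of $C$ in~$\g_{-1}$ is~$W^-$.
\item\label{fb} The space $\m$ is the orthogonal direct sum of $\z$, $\{T_x\}_{x\in W}$, and $\{T_u\}_{u\in\g_2}$. So the quadratic form $Q$ is nondegenerate on~$W$ and on~$\g_2$.
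\item\label{fc} The automorphism $w$ has order~$2$, and $we=-f$. For $u$ and~$k$ as above, we have $wT_u=(-1)^kT_u$ and $wu=(\ad f)^{2k}u/(2k)!$. Therefore
$$Q(u)=(-1)^k\,(2k)!\;B(u,wu).$$
\item\label{fd} The spaces $\g_{1}$ and $\g_{-1}$ generate~$\g$. (The subalgebra they generate contains $\g_2=[e,\g_1]$ and $\g_{-2}=[f,\g_{-1}]$, and is normalized by~$\g_0$. So it is an ideal.)
\end{enumerate}

\begin{proof}[\bf Proof of Proposition~\ref{RankOne}]
It suffices to find a large group among those given by Proposition~\ref{pair}.

For each nonzero $u\in\g_2$, choose $u'$ as in Lemma~\ref{basic}\eqref{inv}. The relations $[e,u]=[f,u']=0$ hold for reasons of degree, so Proposition~\ref{pair} applies. Call the resulting subalgebra~$\h(u)$. It is stable under~$w$, and contains the independent vectors $e$ and $[f,u]$ of degree~$1$. By Corollary~\ref{large}\eqref{three}, we may assume
\begin{equation}\label{small}
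\h(u)_1=Fe\oplus F[f,u]\quad\text{for every nonzero $u\in\g_2$.}
\end{equation}
Then $\h(u)$ is a form of $\lsl_3$, so $wu\in\h(u)_{-2}=Fu'$. Hence
\begin{equation}\label{scalar}
[u,wu]\in Fh\quad\text{for all $u\in\g_2$.}
\end{equation}

\Step1{For each nonzero $\hat f\in C^-$, there is some $\hat e\in C$ with $[\hat e,\hat f]=h$.}
This is clear if $\hat f\in Ff$. Otherwise, $\hat f$ lies in $Ff+w[f,u]\subset\h(u)$, for some nonzero $u\in\g_2$. Lemma~\ref{basic}\eqref{inv}, applied to $\h(u)$ in place of~$\g$, provides $\hat e$ in $\h(u)_1$, which is contained in~$C$ by~\eqref{small}.

\Step2{We have $[C,W]=0$ and $[C^-,W^-]=0$.}
Fix $x\in W$, and define
$$\beta(u_1,u_2)=B\bigl(T_x,[u_1,wu_2]\bigr)=B\bigl([T_x,u_1],wu_2\bigr)\quad\text{for $u_1,u_2\in\g_2$.}$$
This form is alternating by \eqref{scalar}, since $T_x\in\m$. It is also symmetric, because $w$ preserves~$B$, negates~$T_x$, and sends $[u_1,wu_2]$ to $-[u_2,wu_1]$. So $\beta=0$, which means $[T_x,\g_2]=0$. For $u\in\g_2$, we have $[x,u]=0$, so $[[f,u],x]=[T_x,u]=0$. Since also $[e,x]=0$, this shows $[C,W]=0$. Now apply~$w$.

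\Step3{For each real $v\in\SG$, the form $Q$ takes a positive value on $W\otimes F_v$ or on $\g_2\otimes F_v$.}
If not, then $Q$ is negative definite on both spaces. For $Z\in\z\otimes F_v$, the operator $\ad Z$ preserves both and is skew with respect to~$Q$, so its eigenvalues on them are purely imaginary. It kills~$e$ and commutes with $\ad f$ and~$w$, so its eigenvalues on $\g_{\pm1}\otimes F_v$ are purely imaginary too. By \eqref{fd}, all of its eigenvalues are purely imaginary, so $B(Z,Z)\le0$. Then \eqref{fb} implies that $B$ is negative semidefinite on $\m\otimes F_v$. This contradicts Lemma~\ref{real}.

\Step4{If $W\neq0$, then $Q$ takes a positive value on $W\otimes F_v$, for each real $v\in\SG$.}
By Step~3 and the density of $F$ in~$F_v$, we may assume that some $u\in\g_2$ has $Q(u)>0$ in~$F_v$. Write $[u,wu]=ch$, using \eqref{scalar}. Then $c>0$ in~$F_v$, because
$$c\,B(h,h)=B([h,u],wu)=4B(u,wu)=Q(u)/6 .$$
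Choose $x\in W$ with $Q(x)\ne0$, and let $y=[u,wx]$. By Step~2, we have $B(y,C^-)=B(u,[wx,C^-])=0$, so $y\in W$ by~\eqref{fa}. Since $[u,x]=0$,
$$B(y,wy)=B\bigl([u,wx],[wu,x]\bigr)=-B\bigl(wx,[[u,wu],x]\bigr)=-2c\,B(x,wx).$$
By \eqref{fc}, this says $Q(y)=-2c\,Q(x)$. So one of $Q(x)$ and $Q(y)$ is positive in~$F_v$.

\medskip
We can now choose the subgroup.

\Case1{Assume $W=0$.}
Then $\g_2\ne0$, for otherwise $\g=\s$ by \eqref{fd}, and $\SG$ would be empty. Step~3 and weak approximation provide a nonzero $u\in\g_2$, such that $Q(u)>0$ at every real $v\in\SG$. Since $T_u\in\h(u)\cap\m$, the group with Lie algebra $\h(u)$ is large, by Corollary~\ref{large}\eqref{two}.

\Case2{Assume $W\ne0$.}
Step~4 and weak approximation provide a nonzero $x\in W$, such that $Q(x)>0$ at every real $v\in\SG$. Choose $x'\in\g_{-1}$ with $[x,x']=h$, and write
$$x'=\hat f+y,\quad\text{with $\hat f\in C^-$ and $y\in W^-$.}$$

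If $\hat f=0$, then $[e,x]=[f,x']=0$ by Step~2, so Proposition~\ref{pair} applies to $e,f,x,x'$. The subalgebra they generate contains $T_x$, and the independent vectors $e$ and~$x$. So Corollary~\ref{large}\eqref{two} shows that the corresponding group is large.

If $\hat f\neq0$, let $\hat e\in C$ be given by Step~1. By Step~2, we have $[\hat e,x]=0$ and $[\hat f,x']=[\hat f,y]=0$. So Proposition~\ref{pair} applies to $\hat e,\hat f,x,x'$. Let $\h$ be the subalgebra they generate, and let $P$ be the restriction of $\frac12\ad[x,\hat f]$ to~$\h_1$. Its inverse is the restriction of $\frac12\ad[\hat e,x']$. From \eqref{fa}, we have
\begin{align*}
B\bigl(h,[x,\hat f]\bigr)&=2B(x,\hat f)=0,\\
B\bigl(h,[\hat e,x']\bigr)&=2B(\hat e,x')=2B(\hat e,\hat f)=B(h,h)\neq0 .
\end{align*}
So Lemma~\ref{basic}\eqref{trace} tells us that $\tr P=0$, but $\tr P^{-1}\ne0$. This cannot happen in dimension~$1$. Nor can it happen in dimension~$2$, where $\tr P^{-1}=\tr P/\det P$. Hence $\dim\h_1\ge3$, and the corresponding group is large, by Corollary~\ref{large}\eqref{three}.
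\end{proof}

\end{document}
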